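\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\gl{\mathbf{gl}}\def\sll{\mathbf{sl}}\def\ii{\mathrm i}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\proof{\noindent{\it Proof.} }
\def\qed{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\Large\bf Zeros of Clebsch--Gordan coefficients\\[.2em]
and three-term relations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that in every row of a Clebsch--Gordan or Racah matrix of $\sll_2$
with spins at most $J$, only $O(\log^{25}J)$ of the entries allowed by the
selection rules vanish. A bound of the same form holds for the scalar products
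of the two Pieri bases in a triple product of symmetric powers for $\gl_n$, and
for the integer roots of Krawtchouk polynomials, apart from one evident family.
These results follow from a uniform theorem on zeros of solutions of second
order recurrences with polynomial coefficients.
\end{abstract}

\section{Introduction}

Clebsch--Gordan coefficients are values of the contravariant form on a tensor
product. Khoroshkin and Ogievetsky \cite{KO} computed this form on the highest
weight vectors in the product of an irreducible $\gl_n$-module and a symmetric
power. Their answer is a ratio of products of linear factors, and its zeros
give precisely the Pieri rule. A general coefficient is an alternating sum,
already for $n=2$, and can vanish although no selection rule requires it. The
best known example is Racah's zero
$\left\{\begin{smallmatrix}5&5&3\\3&3&3\end{smallmatrix}\right\}=0$, which
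reflects the embedding $G_2\subset SO_7$. The distribution of these nontrivial
zeros is an old problem, see \cite{BL}. Infinite families and large tables are
known \cite{Br,RJRR,HHR}.

\vskip .1cm
We prove that such zeros are very rare in every single row. A row of a
Clebsch--Gordan or Racah matrix with spins at most $J$ may have about $J$
entries, and at most $C\log^{25}J$ of them vanish, with an absolute constant
$C$. The general result is Theorem \ref{main}. It concerns any three-term
recurrence whose coefficients are integer polynomials of bounded degree. Apart
from four explicit periodic cases, the number of zeros of a solution is at most
polylogarithmic in the length of the interval and the size of the coefficients.

\vskip .1cm
The theorem bears on two other problems. Krasikov and Litsyn \cite{KL}
conjectured that a binary Krawtchouk polynomial of length $n$ and degree
$k<n/2$ has a bounded number of integer roots, and proved the bound
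$\min(k,n-2k)$. We obtain $O(\log^{25}n)$ for all $k$. Rubel \cite{Ru} asked
whether the Skolem--Mahler--Lech theorem extends to recurrences with polynomial
coefficients. B\'ezivin \cite{Be} and Methfessel \cite{Me} showed that the zero
set is a finite union of progressions up to a set of density zero, and Bell,
Burris and Yeats \cite{BBY} answered the question under restrictions on the
extreme coefficients. For order two over $\Q$ we replace density zero by a
polylogarithmic bound. We know of no earlier general bound of this strength in
any of the three problems.

\vskip .1cm
We do not prove that the number of zeros is bounded, so the conjecture of
\cite{KL} and Rubel's question are not settled here. Nor does the method cover
general Clebsch--Gordan coefficients in higher rank, which lead to recurrences
of higher order. The exponent $25$ has not been optimized.

\vskip .1cm
The proof has three steps. We first construct a phase function which is
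extremely close to an integer at each zero. This is the discrete WKB method,
applied to these coefficients by Schulten and Gordon \cite{SG}; we iterate it
to exponential accuracy, as Neishtadt \cite{Ne} does in averaging theory. Next,
the determinant method of Bombieri and Pila \cite{BP} puts the resulting
lattice points on an algebraic curve. As in Masser \cite{Ma}, the degree of the
curve is logarithmic. It remains to show that the phase cannot be close to an
algebraic function. This is the main difficulty, since the phase is known only
approximately and depends on large parameters. We use a trigonometric identity
for the phase whose form is independent of the order of approximation, together
with a transcendence measure for $\pi$.

\vskip .1cm
Section 2 lists the recurrences and states the theorem. The phase is constructed
in Section 3, and the proof is completed in Section 4. Section 5 contains the
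applications. Three elementary lemmas of analysis are proved in the Appendix.

\section{Three-term relations}

\subsection{Clebsch--Gordan and Racah coefficients}\label{recs}

Let $V_j$ be the irreducible $\sll_2$-module of dimension $2j+1$, with a weight
basis $|j\,m\rangle$ orthonormal for the contravariant form. Fix $j_1,j_2$ and
$m$. The weight $m$ subspace of $V_{j_1}\otimes V_{j_2}$ has two orthonormal
bases. One consists of the vectors $|j_1m_1\rangle\otimes|j_2m_2\rangle$ with
$m_1+m_2=m$. The other consists of the vectors $|j\,m\rangle$ of the
irreducible components, where $\max(|j_1-j_2|,|m|)\le j\le j_1+j_2$. Their
scalar products $\langle j_1m_1j_2m_2|j\,m\rangle$ form the orthogonal
{\it Clebsch--Gordan matrix}. We index its rows by $j$ and its columns by
$m_1$. For $n=2$ the norms of \cite{KO} are, up to normalization, the squares
of the coefficients with $m=j$ and $m_2=j_2$.

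We recall three standard relations \cite{SG}. Put $\hat\jmath=j(j+1)$, and use
the same notation for other spins. Along a row, the coefficients $u(y)$, where
$y=m_1$, satisfy
\begin{equation}\label{row}
\begin{gathered}
A(y+1)u(y+1)+B(y)u(y)+A(y)u(y-1)=0,\\
A(y)^2=(j_1+y)(j_1-y+1)(j_2-m+y)(j_2+m-y+1),\\
B(y)=\hat\jmath_1+\hat\jmath_2-\hat\jmath+2y(m-y).
\end{gathered}
\end{equation}
This is the eigenvalue equation for the Casimir element. The other two
relations have the form
\begin{equation}\label{jrec}
jA(j+1)u(j+1)+B(j)u(j)+(j+1)A(j)u(j-1)=0.
\end{equation}
For $u(j)=(2j+1)^{-1/2}\langle j_1m_1j_2m_2|j\,m\rangle$ one has
\begin{equation}\label{col}
\begin{gathered}
A(j)^2=(j^2-m^2)\bigl(j^2-(j_1-j_2)^2\bigr)\bigl((j_1+j_2+1)^2-j^2\bigr),\\
B(j)=(2j+1)\bigl((m_2-m_1)\hat\jmath+m(\hat\jmath_1-\hat\jmath_2)\bigr).
\end{gathered}
\end{equation}
For the $6j$-symbol
$u(j)=\left\{\begin{smallmatrix}j&j_2&j_3\\l_1&l_2&l_3\end{smallmatrix}\right\}$
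one has
\begin{equation}\label{sixj}
\begin{aligned}
A(j)^2={}&\bigl(j^2-(j_2-j_3)^2\bigr)\bigl((j_2+j_3+1)^2-j^2\bigr)\\
&\times\bigl(j^2-(l_2-l_3)^2\bigr)\bigl((l_2+l_3+1)^2-j^2\bigr),\\
B(j)={}&(2j+1)\bigl(\hat\jmath\,(\hat\jmath_2+\hat\jmath_3+\hat l_2+\hat l_3
-2\hat l_1-\hat\jmath)
+(\hat\jmath_2-\hat\jmath_3)(\hat l_2-\hat l_3)\bigr).
\end{aligned}
\end{equation}
A $6j$-symbol is {\it admissible} if its four triads satisfy the triangle and
integrality conditions. Fix $j_2,j_3,l_2,l_3$. The admissible symbols,
multiplied by $\sqrt{(2j+1)(2l_1+1)}$, form the orthogonal {\it Racah matrix}.

\subsection{The theorem}

Let $X_0<X_1$ be integers. We consider real sequences $u(x)$, where $x\in\Z$
and $X_0\le x\le X_1$, such that
\begin{equation}\label{rec}
a(x)u(x+1)+b(x)u(x)+c(x)u(x-1)=0,\qquad X_0<x<X_1.
\end{equation}
Here $b$ is a polynomial, while $a(x)$ and $c(x)$ are nonzero real numbers. We
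assume that there is a polynomial $p$ with $a(x-1)c(x)=p(x)$ for
$X_0+1<x<X_1$. Set
\[
R(x)=\frac{p(x)}{b(x-1)b(x)}.
\]

\begin{theorem}\label{main}
For every $D\ge1$ there is a constant $C_D$ with the following property. Let
$N\ge3$ and $[X_0,X_1]\subset[-N,N]$. Let $b,p\in\Z[x]$ be nonzero polynomials
of degree at most $D$ whose coefficients do not exceed $N$ in absolute value.
Assume that $R$ is not one of the constants $1,\frac12,\frac13$. Then every
nonzero solution of \eqref{rec} has at most $C_D\log^{25}N$ zeros.
\end{theorem}

The excluded cases are real exceptions. If $b=0$, a solution can vanish at
every second point. The three constants give zeros with periods $3$, $4$ and
$6$, as the next subsection shows.

\subsection{Normal form}\label{normal}

A nonzero solution of \eqref{rec} cannot vanish at two consecutive points. On
an interval free of zeros of $b$, put $u=gv$, where $g$ is a nonzero sequence
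with $g(x+1)=-b(x)g(x)/a(x)$. Then $v$ has the same zeros as $u$, and
\begin{equation}\label{nf}
v(x+1)=v(x)-R(x)v(x-1).
\end{equation}

Suppose that $R$ is constant and that $v$ has two zeros. Then the roots of
$z^2-z+R$ are distinct, and their ratio $\zeta$ is a root of unity. The nonzero
rational number $1/R=2+\zeta+\zeta^{-1}$ is an algebraic integer in $[0,4)$. So
it equals $1$, $2$ or $3$, and $\zeta$ has order $3$, $4$ or $6$. Since $b$ has
at most $D$ roots, this proves the theorem for constant $R$.

{\it In Sections 3 and 4 we assume that $R$ is not constant.} We write
$\ell=\log N$. The letter $C$ and the symbol $O$ refer to constants depending
only on $D$, and we may suppose that $N$ is large in terms of $D$. The closed
complex disc with centre $x_0$ and radius $r$ is denoted by $\Delta(x_0,r)$.
We fix
\[
K=\lceil\ell^{19}\rceil,\qquad T=\lceil\ell^{21}\rceil.
\]

\section{The phase function}

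\subsection{Localization}\label{local}

Let $Z$ consist of $X_0$, $X_1$ and the complex roots of the nonzero polynomial
\[
b(x-1)\,b(x)\,\bigl(4p(x)-b(x-1)b(x)\bigr).
\]
Apply Lemma \ref{cover} with $\gamma=10^7D$. It covers all but $O(1)$ integers
of $[X_0,X_1]$ by $O(\ell)$ segments
\[
I=[x_0-r,\,x_0+r],\qquad x_0\in\Z\cap[X_0,X_1],\qquad
\Delta(x_0,\gamma r)\cap Z=\emptyset.
\]
In particular $r\le N/\gamma$. It suffices to prove that {\it each such segment
contains $O(\ell^{24})$ zeros}. We fix one segment, with $r\ge1$, and use the
normal form \eqref{nf} on it.

\begin{lemma}\label{sturm}
Let $0<\omega<\pi/2$, and let $R\le 1/(4\cos^2\omega)$ on $I$. Then any two
zeros of $v$ in $I$ are at least $\pi/\omega$ apart.
\end{lemma}
\proof Let $v(y)=0$. The ratios $q_k=v(y+k+1)/v(y+k)$ satisfy $q_1=1$ and
$q_k=1-R(y+k)/q_{k-1}$. With $1/(4\cos^2\omega)$ in place of $R$, this
recursion has the solution $q^0_k=\sin(k+1)\omega/(2\cos\omega\sin k\omega)$.
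By induction, $q_k\ge q_k^0>0$ as long as $(k+1)\omega<\pi$ and
$y+k+1\in I$.\qed

The function $4R-1$ has constant sign on $I$. If it is negative, then letting
$\omega\to0$ shows that $I$ contains at most one zero. So let it be positive.
It is a constant times at most $4D$ factors $(x-z)^{\pm1}$ with $z\in Z$. By
the choice of $\gamma$, the function $t=\sqrt{4R-1}$ is holomorphic on
$\Delta(x_0,1000r)$, and there
\begin{equation}\label{tconst}
|t/t_0-1|\le 0.01,\qquad\text{where } t_0=t(x_0)>0.
\end{equation}
The number $t_0^2$ is a ratio of two nonzero integers of size at most $N^C$.
Hence $N^{-C}\le t_0\le N^C$. Put $\eta=1+1/t_0$.

Lemma \ref{sturm} applies with $\tan\omega=2t_0$, and then $\omega\le4/\eta$.
So $I$ contains at most $3r/\eta+1$ zeros. If $r/\eta<T+1$ we are done. From
now on we assume that
\begin{equation}\label{long}
r\ge(T+1)\eta.
\end{equation}

\subsection{The Riccati equation}

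We call a quantity {\it negligible} if it is $O(N^Ce^{-4T})$.

\begin{lemma}\label{riccati}
There is a holomorphic function $s$ on $\Delta(x_0,900r+1)$, with
$|s-t_0|\le t_0/10$, such that for $\rho=(1-\ii s)/2$ the difference
\[
\rho(x-1)\bigl(1-\rho(x)\bigr)-R(x)
\]
is negligible on $\Delta(x_0,900r)$.
\end{lemma}
\proof Write $\nabla F(x)=F(x)-F(x-1)$. Let $\|\cdot\|_k$ be the maximum norm
on $\Delta_k=\Delta(x_0,1000r-100k\eta)$, for $0\le k\le T+1$. By \eqref{long}
all these discs contain $\Delta(x_0,900r)$. Cauchy's inequality gives
\begin{equation}\label{cauchy}
\|\nabla F\|_{k+1}\le\|F\|_k/(99\eta).
\end{equation}
Define $\sigma_k$ on $\Delta_k$ by
\[
\sigma_0=1,\qquad
\sigma_{k+1}=\sqrt{(t/t_0)^2+(\sigma_k-\ii/t_0)\nabla\sigma_k}\,.
\]
Suppose that $\|\sigma_k-1\|_k\le0.1$. Then $|\sigma_k-\ii/t_0|\le1.1\eta$. By
\eqref{tconst} and \eqref{cauchy} the radicand is within $0.03$ of $1$. So the
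principal square root is defined, and $\|\sigma_{k+1}-1\|_{k+1}\le0.1$. Next,
\[
\sigma_{k+1}^2-\sigma_k^2=(\sigma_k-\sigma_{k-1})\nabla\sigma_k
+(\sigma_{k-1}-\ii/t_0)\nabla(\sigma_k-\sigma_{k-1}).
\]
Hence
$\|\sigma_{k+1}-\sigma_k\|_{k+1}\le\frac{1.2}{99}\|\sigma_k-\sigma_{k-1}\|_k$,
and so $\|\sigma_{T+1}-\sigma_T\|_{T+1}\le80^{-T}$. For $s=t_0\sigma_T$ we have
\[
4\rho(x-1)\bigl(1-\rho(x)\bigr)=1+s^2-(s-\ii)\nabla s
=4R+t_0^2(\sigma_T^2-\sigma_{T+1}^2).
\]
The last term is negligible, because $80>e^4$.\qed

\subsection{Construction of the phase}

For a function $h$ put $h_k(x)=h(x-2+k)$, where $k=0,1,2,3$, and
\begin{equation}\label{Phi}
\Phi[h]=\sin\pi(h_1-h_0)\,\sin\pi(h_3-h_2)
-R\,\sin\pi(h_2-h_0)\,\sin\pi(h_3-h_1).
\end{equation}

\begin{proposition}\label{phase}
There is a real polynomial $\varphi$ with the following properties.

{\rm(i)} $|\varphi|\le N$ and $|\varphi'|\le3$ on $\Delta(x_0,100r)$.

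{\rm(ii)} If $x\in I\cap\Z$ and $v(x)=0$, then $\varphi(x)$ is within $e^{-T}$
of an integer.

{\rm(iii)} For all $x\in I\cap\Z$,
\[
|\Phi[\varphi](x)|\le e^{-T},\qquad
\sin\pi\bigl(\varphi(x)-\varphi(x-1)\bigr)\ge N^{-C}.
\]
\end{proposition}
\proof Put $s^*(x)=\overline{s(\bar x)}$ and
\[
\psi=\frac1{2\pi\ii}\bigl(\log(1+\ii s)-\log(1-\ii s^*)\bigr).
\]
We take the branches within $0.11$ of the principal values of
$\log(1\pm\ii t_0)$. Then $\psi$ is holomorphic on $\Delta(x_0,900r)$, and
$|\psi|\le1$. For real $x$ the number $\alpha(x)=\pi\psi(x)$ is the argument of
$1-\rho(x)$. It lies in $(0,\pi)$, and
\begin{equation}\label{sinalpha}
\sin\alpha=\Re s/|1+\ii s|\ge N^{-C}.
\end{equation}
Let $\tilde\psi$ be the Taylor polynomial of $\psi$ at $x_0$ of degree $5T$.
Its coefficients are real. On $\Delta(x_0,300r)$ we have $|\tilde\psi|\le2$,
and $|\psi-\tilde\psi|\le3^{-5T}$, which is negligible.

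For $x\in I\cap\Z$ put $\xi(x)=v(x+1)-\rho(x)v(x)$. Then
$\Im\xi=\frac12v\Re s$. It follows that $\xi(x)\ne0$, that
$|v(x)|\le N^C|\xi(x)|$, and that $\xi(x)$ is real at the zeros of $v$. Define
the polynomial $\varphi$ by
\[
\nabla\varphi=\tilde\psi,\qquad
\pi\varphi(x_0)=\arg\xi(x_0)\in(-\pi,\pi].
\]

(i) We have $\varphi'=\sum_{k\le5T}\beta_k\tilde\psi^{(k)}$, where
$z/(1-e^{-z})=\sum\beta_kz^k$ and $|\beta_k|\le1$. Since $T\le r$, on
$\Delta(x_0,100r)$ we get
\[
|\tilde\psi^{(k)}|\le2\,k!\,(200r)^{-k}\le2\cdot40^{-k}.
\]
Thus $|\varphi'|\le3$, and $|\varphi|\le1+300r\le N$.

(ii) By \eqref{nf},
\[
\xi(x)-\bigl(1-\rho(x)\bigr)\xi(x-1)
=\bigl(\rho(x-1)(1-\rho(x))-R(x)\bigr)\,v(x-1).
\]
Also $|1-\rho|\ge0.45$. So $\xi(x)/\xi(x-1)=(1-\rho(x))(1+\epsilon)$ with
negligible $\epsilon$. Add the arguments over at most $N$ steps from $x_0$.
This shows that $\arg\xi(x)\equiv\pi\varphi(x)$ modulo $2\pi$, up to a
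negligible error. At a zero of $v$ the left side lies in $\pi\Z$.

(iii) The second inequality follows from \eqref{sinalpha}. For real $x$ let
$\beta(x)=-\arg\rho(x)\in(0,\pi)$. The triangle with vertices $0,1,\rho(x)$ has
the angle $\beta(x)$ at $0$ and the angle $\alpha(x)$ at $1$. By the law of
sines,
\[
\sin\alpha=|\rho|\sin(\alpha+\beta),\qquad
\sin\beta=|1-\rho|\sin(\alpha+\beta).
\]
Multiply the first identity at $x-1$ by the second at $x$. Since $R>1/4$,
Lemma \ref{riccati} gives, up to negligible errors,
\[
|\rho(x-1)(1-\rho(x))|=R(x),\qquad \beta(x-1)=\alpha(x),\qquad
\beta(x)=\alpha(x+1).
\]
Therefore the expression
\[
\sin\alpha(x-1)\sin\alpha(x+1)
-R(x)\sin\bigl(\alpha(x-1)+\alpha(x)\bigr)\sin\bigl(\alpha(x)+\alpha(x+1)\bigr)
\]
is negligible. Replacing $\alpha$ by $\pi\nabla\varphi$ changes it by a
negligible amount and turns it into $\Phi[\varphi](x)$.\qed

\section{Counting the zeros}

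To each zero $x\in I$ attach the lattice point $(x,y)$, where $y$ is the
integer nearest to $\varphi(x)$. Let $\mathcal Z$ be the set of these points.
We must prove that $|\mathcal Z|=O(\ell^{24})$. The {\it height} of a
polynomial is the largest absolute value of its coefficients. Put
$d=\lceil2\ell\rceil$.

\subsection{The auxiliary curve}

\begin{lemma}\label{curve}
There is an irreducible polynomial $P\in\Z[x,y]$, of degree at most $d$ and
height $e^{O(\ell^4)}$, which vanishes at no fewer than $|\mathcal Z|/d$ points
of $\mathcal Z$.
\end{lemma}
\proof We may suppose that $\mathcal Z$ is not empty. Let $M_1,\dots,M_w$ be
the monomials in $x,y$ of degree at most $d$, so that $w=(d+1)(d+2)/2$. Take
any $w$ points $(x_j,y_j)\in\mathcal Z$, and consider
\[
F(z)=\det\Bigl(f_i\bigl(x_0+z(x_j-x_0)\bigr)\Bigr)_{i,j=1}^w,\qquad
f_i(x)=M_i(x,\varphi(x)).
\]
Expand each row in powers of $z$. Terms of the same order in two different rows
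are proportional, so $F$ vanishes at $0$ to order at least $w(w-1)/2$. For
$|z|\le100$ all entries are at most $N^d$. We have
$100^{(w-1)/2}\ge e^{d^2}\ge N^{2d}$, so the Schwarz lemma gives
\[
|F(1)|\le100^{-w(w-1)/2}(wN^d)^w\le(wN^{-d})^w<\tfrac12.
\]
By Proposition \ref{phase}(ii), the integer $\det M_i(x_j,y_j)$ differs from
$F(1)$ by at most $e^{O(\ell^4)-T}$. Hence it is zero.

Thus the matrix of values of the $M_i$ on $\mathcal Z$ has rank less than $w$.
Cramer's rule gives a nonzero integer polynomial of degree at most $d$ which
vanishes on $\mathcal Z$ and has height at most $(wN^d)^w=e^{O(\ell^4)}$. It
has at most $d$ nonconstant irreducible factors. By Gelfond's inequality
\cite[Section 1.6]{BG}, the height of each factor is at most $e^{O(d)}$ times
its own height. One of these factors is the required $P$.\qed

\begin{proposition}\label{branch}
There is a constant $C_0=C_0(D)$ with the following property. If
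$|\mathcal Z|>C_0\ell^{24}$, then there are an integer $x_1$, a radius
$r_1\ge K/3$ and a holomorphic function $h$ on
$\Delta(x_1,100r_1)\subset\Delta(x_0,r)$ such that:

{\rm(i)} $P(x,h(x))=0$ and $P_y(x,h(x))\ne0$, and the graph of $h$ contains at
least $K$ points of $\mathcal Z$;

{\rm(ii)} $|h-\varphi|\le e^{-K/2}$ on $\Delta(x_1,5r_1)$;

{\rm(iii)} $|\Phi[h]|\le\exp(-\ell^{18}/30)$ on $\Delta(x_1,r_1)$.
\end{proposition}
\proof The irreducible polynomial $P$ vanishes at lattice points with different
abscissae, so it involves $y$. The resultant of $P$ and $P_y$ with respect to
$y$ is then a nonzero polynomial in $x$ of degree at most $2d^2$. It is
divisible by the leading coefficient of $P$ in $y$.

Apply Lemma \ref{cover} to $I$ with $\gamma=100$, using the roots of the
resultant and the two ends of $I$. All but $O(d^2)$ integers of $I$ are covered
by $O(d^2\ell)$ segments $[x_1-r_1,x_1+r_1]$. Over each disc
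$\Delta(x_1,100r_1)$ the curve $P=0$ is a disjoint union of at most $d$
holomorphic graphs, on which $P_y\ne0$. Now $d^4\ell K=O(\ell^{24})$. So for
large $C_0$ one of these graphs $y=h(x)$ contains $K$ points of $\mathcal Z$
with $|x-x_1|\le r_1$. In particular $2r_1+1\ge K$. This proves (i).

The leading coefficient of $P$ in $y$ is an integer polynomial whose roots lie
outside $\Delta(x_1,100r_1)$. Its absolute value on $\Delta(x_1,20r_1)$ is
therefore at least $1$, and $|h|\le e^{O(\ell^4)}$ there. At the $K$ chosen
integers we have $|h-\varphi|\le e^{-T}$. By Lemma \ref{interp}, on
$\Delta(x_1,5r_1)$,
\[
|h-\varphi|\le2^{1-K}e^{O(\ell^4)}+e^{-T}N^K\le e^{-K/2}.
\]
This proves (ii).

By (ii) and Proposition \ref{phase}(i),
\begin{equation}\label{diff}
|h_j-h_k|\le10\quad\text{on }\Delta(x_1,4r_1),\qquad 0\le j,k\le3.
\end{equation}
On this disc $|R|\le N^C$ by \eqref{tconst}, and so $|\Phi[h]|\le N^C$. At its
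integer points, (ii) and Proposition \ref{phase}(iii) give
$|\Phi[h]|\le e^{-K/3}$. Apply Lemma \ref{interp} again, with the radius
$r_1/5$ and with $K'=\lfloor K/(10\ell)\rfloor$ integers. On $\Delta(x_1,r_1)$
we obtain
\[
|\Phi[h]|\le2^{1-K'}N^C+e^{-K/3}N^{K'}\le\exp(-\ell^{18}/30).
\]
This is (iii).\qed

\subsection{Exclusion of algebraic phases}

We suppose that $|\mathcal Z|>C_0\ell^{24}$, take $h$ from Proposition
\ref{branch}, and derive a contradiction.

\begin{lemma}\label{affine}
The derivative $h'$ is not constant.
\end{lemma}
\proof Suppose that $h'=\theta$ is constant. Then $\theta$ is real, since the
graph contains two lattice points. By Propositions \ref{phase}(iii) and
\ref{branch}(ii), $\sin\pi\theta\ge N^{-C}$. Also
\[
\Phi[h]=\sin^2\pi\theta\,\bigl(1-4R(x)\cos^2\pi\theta\bigr).
\]
So at each integer $x\in\Delta(x_1,r_1)$ the number $1/R(x)$ is within
$N^C\exp(-\ell^{18}/30)$ of $4\cos^2\pi\theta$. These numbers are rational,
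with denominators at most $N^C$, and hence they are all equal. There are more
than $2D$ such integers, so $R$ is constant, contrary to our assumption.\qed

Put
\[
E_0=h_3+h_2-h_1-h_0,\quad E_1=h_3-h_2-h_1+h_0,\quad E_2=h_3-h_2+h_1-h_0.
\]
Then \eqref{Phi} reads
\[
2\Phi[h]=R\cos\pi E_0+(1-R)\cos\pi E_1-\cos\pi E_2.
\]
Thus $4\Phi[h]=f_0+\dots+f_5$, where $f_k=R_ke^{\pi\ii G_k}$. Here
$(R_0,G_0)=(R,E_0)$, and the other five pairs $(R_k,G_k)$ are $(R,-E_0)$,
$(1-R,\pm E_1)$ and $(-1,\pm E_2)$. All these functions are considered on
$\Delta(x_1,4r_1)$.

\begin{lemma}\label{indep}
The function $f_0$ is not a $\C$-linear combination of $f_1,\dots,f_5$.
\end{lemma}
\proof An algebraic function on our disc with period $1$, $2$ or $3$ is
constant. Indeed, its irreducible equation over $\C$ is preserved by a
translation in $x$, and so does not involve $x$.

The five functions $(G_0-G_k)/2$, for $k\ge1$, are
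\[
E_0,\qquad h_2-h_0,\qquad h_3-h_1,\qquad h_2-h_1,\qquad h_3-h_0.
\]
If one of the last four is constant, then $h'$ is periodic and hence constant,
contrary to Lemma \ref{affine}. Further, $E_0(x)=g(x+1)+g(x)$ with
$g=h_2-h_0$. If $E_0$ is constant, then $g$ has period $2$ and so is constant,
which has just been excluded. Hence no difference $G_0-G_k$ is constant.

In a linear relation among the $f_k$, collect the terms whose exponents differ
by constants. The term $f_0$ stays alone, so its coefficient vanishes by Lemma
\ref{liouville}.\qed

We now need Fel'dman's transcendence measure for $\pi$, in the form given in
\cite[Theorem 2]{NW}. Let $Q\in\Z[Y]$ be nonzero, of degree at most $n$, where
$n\ge1$. Let $L\ge3$ bound the sum of the absolute values of its coefficients.
Then, with an absolute constant $c$,
\begin{equation}\label{pi}
|Q(\pi)|\ge\exp\bigl(-c\,n(\log L+n\log n)(1+\log n)\bigr).
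\end{equation}

\noindent{\it Proof of Theorem \ref{main}.}
{\bf 1.} Renumber $f_1,\dots,f_5$ so that $f_1,\dots,f_q$ is a basis of their
span. By Lemma \ref{indep} the Wronskian
\[
W=W(f_0,f_1,\dots,f_q)=W(4\Phi[h],f_1,\dots,f_q)
\]
is not identically zero. By \eqref{diff} we have $|G_k|\le20$ and
$|f_k|\le N^C$. The second expression for $W$, Proposition \ref{branch}(iii)
and Cauchy's inequalities give
\begin{equation}\label{upper}
|W|\le\exp(-\ell^{18}/40)\quad\text{on }\Delta(x_1,r_1/2).
\end{equation}
The first expression gives
\[
W(x)=e^{\pi\ii(G_0+\dots+G_q)}\,\Omega(x,\pi\ii),\qquad
\Omega(x,Y)=\det\bigl((\partial_x+YG_k')^jR_k\bigr)_{j,k=0}^q.
\]
Here $\Omega$ is a polynomial in $Y$ of degree at most $15$. Its coefficients
are integer polynomials, of absolutely bounded degree and height, in the
derivatives $R^{(j)}(x)$ and $h_k^{(j)}(x)$ with $j\le5$. At least one
coefficient, say $\omega(x)$, is not identically zero.

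\vskip .1cm
{\bf 2.} We choose a point at which to evaluate $W$. Implicit differentiation
gives, for $1\le j\le5$,
\begin{equation}\label{implicit}
h^{(j)}(x)=P_j(x,h(x))\big/P_y(x,h(x))^{2j-1},
\end{equation}
where $P_j\in\Z[x,y]$ has degree $O(\ell)$ and height $e^{O(\ell^4)}$. So
$\omega$ is a polynomial of degree $O(\ell)$ in $x,h_0,\dots,h_3$, divided by a
function without zeros on the disc.

The points $(x,h_0(x),\dots,h_3(x))$ lie on an irreducible curve in $\C^5$.
Since $P_y\ne0$ at these points, the curve is a component of the variety
$P(x-2+k,y_k)=0$, $k=0,\dots,3$. By B\'ezout's inequality its degree is at most
$d^4$, and $\omega$ has $O(\ell^5)$ zeros. As $r_1\ge K/3$, we can fix an
integer $x\in\Delta(x_1,r_1/2)$ with $\omega(x)\ne0$.

\vskip .1cm
{\bf 3.} We bound $W(x)$ from below, using the elementary properties of the
absolute logarithmic Weil height \cite[Chapter 1]{BG}. Each $h_k(x)$ is a root
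of the nonzero integer polynomial $P(x-2+k,y)$, which has degree at most $d$
and height $e^{O(\ell^4)}$. So its Weil height is $O(\ell^4)$, and the field
$F=\Q(\ii,h_0(x),\dots,h_3(x))$ has degree $O(\ell^4)$. The rational numbers
$R^{(j)}(x)$ have Weil height $O(\ell)$.

By \eqref{implicit}, the coefficients of the nonzero polynomial
$\Omega(x,\ii Y)\in F[Y]$ have Weil height $O(\ell^5)$. Hence all their
conjugates are at most $e^{O(\ell^9)}$ in absolute value. Moreover, they become
algebraic integers after multiplication by a positive integer
$\delta\le e^{O(\ell^9)}$. Let
\[
Q(Y)=\prod_{\tau:F\to\C}\tau\bigl(\delta\,\Omega(x,\ii Y)\bigr)\in\Z[Y].
\]
This polynomial is nonzero, of degree $O(\ell^4)$ and height
$e^{O(\ell^{13})}$. By \eqref{pi},
\[
|Q(\pi)|\ge\exp\bigl(-O(\ell^{17}\log\ell)\bigr).
\]
The factors with $\tau\ne\mathrm{id}$ contribute at most $e^{O(\ell^{13})}$ to
$|Q(\pi)|$. Since the $G_k$ are bounded, we conclude that
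\[
|W(x)|\ge\exp\bigl(-O(\ell^{17}\log\ell)\bigr).
\]
For large $N$ this contradicts \eqref{upper}. Thus
$|\mathcal Z|\le C_0\ell^{24}$. Summing over the $O(\ell)$ segments of Section
\ref{local} proves the theorem.\qed

\section{Specializations}

In this section $C$ denotes an absolute constant.

\subsection{Selection rules}

\begin{corollary}\label{cg}
Let $J\ge3$.

{\rm(i)} Every row of a Clebsch--Gordan matrix with $j_1,j_2\le J$ has at most
$C\log^{25}J$ zeros. The same holds for every column, except the column
$m_1=m_2$ in the cases $m=0$ and $j_1=j_2$.

{\rm(ii)} Fix five arguments of a $6j$-symbol, all at most $J$. Then the symbol
vanishes for at most $C\log^{25}J$ admissible values of the sixth argument.
\end{corollary}
\proof Consider one of the relations of Section \ref{recs} on the allowed range
of its variable. The outer coefficients do not vanish at interior points of the
range. The solution is nonzero, since up to nonzero factors it is a row or a
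column of an orthogonal matrix. Shift the variable so that it takes integer
values, and multiply the relation by $2^{10}$. Then $b$ and $p$ become integer
polynomials of degree at most $10$ and height $J^{O(1)}$. It remains to check
that $b\ne0$ and that $R$ is not an excluded constant.

For \eqref{row} the leading terms of $A(y)^2$ and $B(y)$ are $y^4$ and $-2y^2$,
so $R(\infty)=1/4$. For \eqref{sixj} the leading terms of $(j^2-1)A(j)^2$ and
$B(j)$ are $j^{10}$ and $-2j^5$, so again $R(\infty)=1/4$. The tetrahedral
symmetry of the $6j$-symbol reduces (ii) to this case. For \eqref{col} the
polynomial $B$ is zero exactly when $m_1=m_2$ and $m(j_1-j_2)=0$. Otherwise
$\deg b\le3$ and $\deg p=8$, so $R$ is not constant.\qed

In the excluded columns every second entry vanishes, by the familiar parity
rule. There are on the order of $J^5$ Clebsch--Gordan coefficients with
$j_1,j_2\le J$, and summing over rows shows that $O(J^4\log^{25}J)$ of them are
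zero. Likewise, there are on the order of $J^6$ admissible $6j$-symbols with
arguments at most $J$, and $O(J^5\log^{25}J)$ of them are zero.

\subsection{Pieri bases}

Let $n\ge2$, and let $S^a$ be the $a$-th symmetric power of the defining
$\gl_n$-module. Consider the space of highest weight vectors of weight
$\lambda$ in $S^a\otimes S^b\otimes S^c$. Two applications of the Pieri rule
give an orthogonal basis $e_\mu$ of this space, with
$e_\mu\in L_\mu\otimes S^c$ for an irreducible component
$L_\mu\subset S^a\otimes S^b$. Its norms are given by the product formula of
\cite{KO}. The other bracketing gives a basis $e'_\nu\in S^a\otimes L_\nu$.

\begin{corollary}
For each $\mu$, the contravariant form $(e_\mu,e'_\nu)$ vanishes for at most
$C\log^{25}(a+b+c+3)$ indices $\nu$. The constant does not depend on $n$ or
$\lambda$.
\end{corollary}
\proof The reduction to $6j$-symbols is classical, cf.\ \cite{CM}. By
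$(\gl_n,\gl_3)$ duality \cite{Ho}, the highest weight vectors of weight
$\lambda$ in the ring of polynomials on $n\times3$ matrices form the
irreducible $\gl_3$-module of highest weight $(\lambda_1,\lambda_2,\lambda_3)$.
Our space is its subspace of weight $(a,b,c)$, and the form is contravariant
for $\gl_3$ as well. By the same duality for two columns, $e_\mu$ and $e'_\nu$
are the eigenvectors of the Casimir elements of the two simple root subalgebras
$\sll_2\subset\sll_3$. Both elements have simple spectrum on this subspace.

Up to nonzero factors in its rows and columns, the matrix $(e_\mu,e'_\nu)$
therefore depends only on the $\sll_3$-module and the $\sll_3$-weight. So we
may subtract $\lambda_3$ from $\lambda_1,\lambda_2,\lambda_3,a,b,c$, and then
take $n=2$. The matrix becomes a Racah matrix, and Corollary \ref{cg}(ii)
applies.\qed

\subsection{Krawtchouk polynomials and infinite sequences}

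For integers $q\ge2$ and $n\ge2$, the Krawtchouk polynomials $K_k(x)$ are
defined by $\sum_kK_k(x)z^k=(1-z)^x(1+(q-1)z)^{n-x}$.

\begin{corollary}
Let $0\le k\le n$. Unless $q=2$ and $k=n/2$, the polynomial $K_k$ has at most
$C\log^{25}(qn)$ integer roots.
\end{corollary}
\proof The $K_k$ are orthogonal polynomials on $\{0,\dots,n\}$, so their roots
lie in $[0,n]$. They satisfy \cite[Section 9.11]{KLS}
\[
(q-1)(n-x)K_k(x+1)-\bigl((q-1)(n-x)+x-qk\bigr)K_k(x)+xK_k(x-1)=0.
\]
If $q=2$, then $b=2k-n\ne0$, and $R$ is a polynomial of degree two. If $q>2$,
then $R(\infty)=-(q-1)/(q-2)^2<0$. Theorem \ref{main} applies in both
cases.\qed

\begin{corollary}
Let a complex sequence $u(x)$, $x\ge0$, satisfy
$a(x)u(x+1)+b(x)u(x)+c(x)u(x-1)=0$ for $x\ge1$, where $a,b,c\in\Q[x]$ and
$ac\ne0$. Then either its zero set is eventually periodic, or it has
$O(\log^{25}X)$ zeros in $[0,X]$ as $X\to\infty$.
\end{corollary}
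\proof Clear denominators, and discard an initial segment containing the
nonnegative integer roots of the nonzero polynomials among $a,b,c$. If $b=0$,
the zero set has period $2$. If $R$ is $1$, $\frac12$ or $\frac13$, it is
periodic by Section \ref{normal}. In the remaining case either $u$ is
eventually zero, or Theorem \ref{main} applies to its real or imaginary
part.\qed

\appendix
\section{Three lemmas of analysis}

\begin{lemma}\label{cover}
Let $N\ge3$ and $\gamma\ge1$. Let $I\subset[-N,N]$ be a segment, and let
$Z\subset\C$ be a set of $m$ points containing the ends of $I$. Then all but at
most $3m$ integers of $I$ are covered by $O(\gamma m\log N)$ segments
$[x_0-r,x_0+r]$ with $x_0\in I\cap\Z$ and
$\Delta(x_0,\gamma r)\cap Z=\emptyset$. The implied constant is absolute.
\end{lemma}
\proof At most $3m$ integers are within distance $1$ of $Z$. Every other
integer of $I$ has distance from $Z$ in $(2^k,2^{k+1}]$ for some $k$ with
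$0\le k\le\log_2N$. Fix $k$, and put $r=2^k/\gamma$. The integers with this $k$
lie in $m$ segments of length $4\gamma r$. Among them choose a maximal subset
with mutual distances greater than $r$. It has at most $m(4\gamma+1)$ elements,
and these serve as the centres.\qed

\begin{lemma}\label{interp}
Let $r\ge1$, and let $F$ be holomorphic on $\Delta(x_0,20r)$ with $|F|\le M$.
Suppose that $|F|\le\epsilon$ at $k$ distinct integers of $\Delta(x_0,r)$. Then
\[
|F|\le2^{1-k}M+\epsilon(12r)^k\quad\text{on }\Delta(x_0,5r).
\]
\end{lemma}
\proof Let $n_1,\dots,n_k$ be these integers. Hermite's formula reads
\[
F(x)=\sum_jF(n_j)\prod_{i\ne j}\frac{x-n_i}{n_j-n_i}
+\frac1{2\pi\ii}\oint_{|\zeta-x_0|=20r}
\prod_j\frac{x-n_j}{\zeta-n_j}\,\frac{F(\zeta)\,d\zeta}{\zeta-x}.
\]
The sum is at most $\epsilon k(6r)^{k-1}$, and the second term is at most
$\frac43(6/19)^kM$.\qed

The last lemma goes back to Liouville.

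\begin{lemma}\label{liouville}
Let $G_1,\dots,G_k$ be algebraic functions, holomorphic on a disc, whose
pairwise differences are not constant. Then $e^{G_1},\dots,e^{G_k}$ are
linearly independent over the field of algebraic functions meromorphic on the
disc.
\end{lemma}
\proof Take a shortest relation and divide it by one of its terms. It becomes
$1+\sum_jg_je^{H_j}=0$, with algebraic $g_j\ne0$ and nonconstant algebraic
$H_j$. Its derivative is a shorter relation, so $dH_j=-dg_j/g_j$ for each $j$.
Consider this identity on a compact Riemann surface on which $g_j$ and $H_j$
are meromorphic. The left side has a pole of order at least two, while the
right side has only simple poles. This is a contradiction.\qed

\end{document}
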